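# Zero absorption and unbounded negative refractive index in an isotropic crystal of four-level atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a crystal of identical four-level atoms ($J=0\to J=1$), coupled only through the vacuum electric-dipole field, that is left-handed with exactly zero absorption over a continuous band. Radiative damping and all orders of multiple scattering are retained, and neither gain nor a magnetic transition is used. For any tolerance $\eta$, the only propagating waves in the band are two backward waves. Their index is independent of direction and polarization to within $\eta$ and reaches $-(1-\eta)\lambda/2a$, where $a$ is the lattice constant. The number of atoms per cell does not depend on $\lambda/a$. The index is therefore unbounded and grows as the cube root of the density, which is the optimal rate. Both polarizations refract negatively according to Snell's law, and two additional atomic layers raise the transmission into the crystal above $1-\eta$ at all angles up to $\pi/2-\eta$. The result is an existence theorem, and the unit cell is large.

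**Keywords:** zero absorption; left-handedness; large negative refractive index; atomic crystal; cooperative scattering

## 1. Introduction

In a left-handed medium, energy flows against the wave vector and the refractive index is negative [1]. Applications such as subwavelength imaging [2] require low loss, which has motivated atomic schemes based on coherence [3], induced chirality [4] and gain [5]. For a driven four-level vapor, Zhao, Liu and Wu [6] reported windows of zero absorption with $\mathrm{Re}\,n$ down to about $-6$. In that model $n^2$ is a rational function of the detuning, so its imaginary part cannot vanish on an interval without vanishing everywhere. The windows are thus regions of small absorption. These schemes also rely on weak magnetic transitions and on the Clausius–Mossotti relation, which fails in a dense disordered gas of resonant atoms [7].

Ordered atoms avoid these difficulties. Andreoli et al. [8] found a lossless *positive* index up to $\lambda/2a$ along one crystal axis. Ruks, Ballantine and Ruostekoski [9] demonstrated negative refraction in atomic arrays numerically, with an effective index inferred from the beam displacement (about $-0.5$ in their main example). They found it for p polarization and left s polarization open. Alù and Engheta [10] obtained backward waves of large wave number in lattices of dipolar particles, but these lattices are birefringent and carry a forward wave at the same frequency.

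Here we prove that one atomic crystal can combine exactly zero absorption, an arbitrarily large negative index, isotropy for both polarizations, absence of other propagating waves, and nearly complete coupling to incident light. We build on several known ideas. Backward waves arise from excitons of negative mass [11] and from paired resonators in a single-negative medium [12]. Atomic arrays can mediate interactions [13], and prescribed interactions have been synthesized by eliminating auxiliary elements in other settings [14]. Our main tool is a controlled construction of this kind from straight chains of atoms.

Section 2 describes the atoms, the chains and the unit cell, and gives the permittivity, permeability and index. Section 3 states and proves the results, and Section 4 concludes.

## 2. Theoretical model

### 2.1 Atoms and Bloch waves

Each atom has one ground state and three degenerate excited states, with transition dipole $d$. The atoms are at rest and decay only radiatively. The resonance of atom $j$ is shifted from $\omega_0$ to $\omega_j$, for example by a light shift. A weak probe has frequency $\omega$ and vacuum wavelength $\lambda$.

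We measure lengths in units of $a$ and frequencies in units of $\Omega=d^2/\hbar\varepsilon_0a^3$, and put
$$\kappa=2\pi a/\lambda,\qquad u=(\omega_0-\omega)/\Omega,\qquad \delta_j=(\omega_j-\omega_0)/\Omega .$$
To first order in the probe, the steady-state density-matrix equations are the coupled-dipole equations [8,9]
$$\Big(\delta_j+u-\frac{i\kappa^3}{6\pi}\Big)p_j-\sum_{l\ne j}G(r_j-r_l)p_l=E_{\rm in}(r_j),\qquad G(r)=(\kappa^2+\nabla\nabla)\frac{e^{i\kappa |r|}}{4\pi |r|}. \tag{1}$$

For a crystal with lattice $\mathbb Z^3$ and Bloch vector $q\in[-\pi,\pi]^3$, the left side defines a finite matrix $M(q)$. Ewald summation [15] gives
$$M=\bar M+U^\dagger KU,\qquad Up=\sum_{j\in{\rm cell}}e^{-iq\cdot r_j}p_j,\qquad K=\frac{qq^T-\kappa^2}{q^2-\kappa^2}. \tag{2}$$
Here $\bar M$ is analytic in $\kappa$ for $|\kappa|\le1$, and in $q$ in a complex neighborhood of the zone. On any bounded region, its kernel is a finite sum of translates of $-G$, with Bloch phases, plus a smooth function.

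For real $q$, $\bar M$ is Hermitian. The complete lattice sum is Hermitian by Poisson's formula, and removing the self-field cancels the damping term because $\mathrm{Im}\,G(0)=\kappa^3/6\pi$.

A Bloch wave with macroscopic field $E$ satisfies
$$\bar Mp=U^\dagger E,\qquad (q^2-qq^T-\kappa^2)E=\kappa^2Up. \tag{3}$$
For $|q|\neq\kappa$ this is $Mp=0$. Where $\bar M$ is invertible, the permittivity tensor is $\hat\varepsilon(q)=1+U\bar M^{-1}U^\dagger$.

In units where a vacuum wave carries the flux $|E|^2/2$, a Bloch wave carries
$$S=\frac{\kappa}{4}\,p^\dagger(\nabla_qM)\,p. \tag{4}$$
To see this, give $q$ a small imaginary part $q''$ and sustain the wave by the external field $Mp$. The power supplied, $-\frac\kappa2\mathrm{Im}\,p^\dagger Mp$, must equal the divergence $-2q''\cdot S$ of the flux.

### 2.2 Chains as adjustable couplings

Consider a periodic array of *host* atoms. We show that auxiliary atoms can add to its matrix any real, symmetric, periodic coupling $\mathcal J$ of finite range, with arbitrarily small error.

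The quadratic form of $\mathcal J$ is a sum, finite in each cell, of terms
$$\pm|w|^2,\qquad w=v_A\cdot p_A+v_B\cdot p_B,$$
with distinct hosts $A,B$ and real vectors $v_A,v_B$. An intersite term is the difference of two such squares, with opposite signs of $v_B$. An on-site term has $v_B=0$, and we then take $B$ at the same height as $A$.

For each term, place atoms $x_0,\dots,x_m$ at equal spacing $s$ on the segment from $r_A+\ell\alpha_A$ to $r_B+\ell\alpha_B$. Here $m$ is even and $\ell=m^{-1/4}$, so $s$ is of order $\ell^4$. Let $e$ be the direction of the chain, $e_0$ its limit as $\ell\to0$, and $G_0$ the static kernel. Choose the offsets so that
$$v_A=\tfrac12G_0(\alpha_A)e_0,\qquad v_B=\tfrac12G_0(\alpha_B)e_0 .$$
A static dipole field takes every nonzero value, so this is possible up to an arbitrarily small change of $\mathcal J$.

With $g_k=\mathrm{Re}\,[e\cdot G(kse)e]$, give the chain atoms the shifts
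$$\delta_i=\sum_{j\ne i}(-1)^{i-j}g_{|i-j|}\mp\ell^{-2}. \tag{5}$$
Write their dipoles in new variables $b$, $y_l$ and $t_i\perp e$:
$$p_i=(-1)^i\ell^3f_i\,e+\ell^6t_i,\qquad f_i=b+\ell^3\sum_{l<i}y_l. \tag{6}$$

**Lemma.** For generic offsets and $\ell\to0$, the quadratic form of $\bar M$ in these variables is
$$p_{\rm host}^\dagger\bar M_{\rm host}\,p_{\rm host}+\sum_{\rm chains}\Big[\mp|b|^2-2\,\mathrm{Re}(b^*w)+\Phi(y,t)\Big]+O(\ell). \tag{7}$$
Here $\Phi\le-c(|y|^2+|t|^2)$, with $c>0$ independent of $\ell$, and $\Phi$ does not depend on $q$. The matrix of the error is $O(\ell)$ in norm, uniformly for bounded $u$ and for $q$ in a complex neighborhood of the zone. The chain variables couple to smooth fields, in particular through $U$, with strength $O(\ell^3)$. The same holds for the Bloch matrix of a doubly periodic layer, away from grazing diffraction orders.

Eliminating $b$ from (7) gives $\pm|w|^2$, as required.

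*Proof.* **Separation.** Generic offsets keep each chain at distance at least $c\ell$ from all hosts and all other chains. Indeed, up to translation, only finitely many limiting segments meet each other or a host. Where two cross, it suffices that their relative offset normal to both is nonzero. Where two are collinear, or a host lies on a segment, the relative transverse offset must not vanish. This offset is an affine function on an interval with values in a plane, so generically it has no zero.

These conditions remain generic for copies of the same chain. For collinear translates, the relative offset is a nonzero multiple of $(\alpha_B-\alpha_A)_\perp$. For copies rotated by $\pi$ about $z$, which we use below, the horizontal offsets add rather than cancel.

**Coupling to an outside field.** We use the inequality
$$\Big|\sum_i(-1)^i\varphi_i\Big|\le\max_i|\varphi_i|+\sum_i|\varphi_{i+1}-\varphi_i|. \tag{8}$$
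By (6), the total variation of $f$ is at most $\ell|y|$. For a field $F$, put $\|F\|=\sup|F|+\int|F'|$, taken along the chain. Then
$$\Big|\sum_ip_i\cdot F(x_i)\Big|\le C\big(\ell^3|b|+\ell^4|y|+\ell^4|t|\big)\|F\|. \tag{9}$$
Grouping the terms into second differences also gives
$$\sum_i(-1)^iF(x_i)=\tfrac12\big[F(x_0)+F(x_m)\big]+O\Big(s\int|F''|\Big). \tag{10}$$

The field of a host has $\|F\|=O(\ell^{-3})$ and $\int|F''|=O(\ell^{-4})$. Its coupling to $y$ and $t$ is therefore $O(\ell)$. By (10), the coupling of the hosts to $b$ is $-2\,\mathrm{Re}(b^*w)+O(\ell)$.

By (9), the field of one chain on another is $O(1)$, with derivative $O(\ell^{-1})$. A second use of (9) shows that distinct chains couple with strength $O(\ell^2)$. The smooth part of the kernel contributes $O(\ell^3)$. This part includes $\mathrm{Im}\,G$ together with the radiative damping.

**Longitudinal dipoles of one chain.** Within a chain, longitudinal and transverse dipoles do not mix. The terms $u\mp\ell^{-2}$ give $\mp|b|^2+O(\ell)$. By (5), the rest of the longitudinal form is exactly
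$$\ell^6\sum_{i<j}(-1)^{j-i}g_{j-i}|f_i-f_j|^2=\ell^{12}\,y^\dagger Ly,$$
where $L$ is symmetric and
$$L_{ll'}=\sum_{i\le l,\;j>l'}(-1)^{j-i}g_{j-i}\qquad(l\le l').$$

In units of $(2\pi s^3)^{-1}$, the static part of $g_k$ is $k^{-3}=\int_0^1x^k\,d\varpi$, with $d\varpi=(\ln x)^2dx/2x$. It contributes
$$L_{ll'}=\int_0^1(-x)^{l'-l+1}\Big[\sum_{k=0}^{l}(-x)^k\Big]\Big[\sum_{k=0}^{m-l'-1}(-x)^k\Big]d\varpi .$$
Each bracket lies in $[1-x,1]$. Hence
$$L_{ll}\le-\big(1-\tfrac28+\tfrac1{27}\big)<-0.78,\qquad \sum_{l'\ne l}|L_{ll'}|\le2[\zeta(3)-1]<0.41 .$$
The retarded correction to the kernel is $O(1/r)$, with derivative $O(1/r^2)$. By (8) it changes each entry of $L$ by $O(s^{-1}\ln m)$, which changes the norm by only $O(s\ln m)$ in the above units. Since $\ell^{12}$ is of order $s^3$, the form is at most $-c|y|^2$.

**Transverse dipoles of one chain.** In the same units, each nonempty side of atom $i$ contributes at most $-7/8$ to $\delta_i$. It contributes at most $\zeta(3)/2<0.61$ to the absolute off-diagonal row sum. Retardation adds $O(s)$. The transverse form is thus at most $-c|t|^2$. ∎

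### 2.3 Unit cell, permittivity, permeability and index

For $0<u<\frac12$ define
$$\beta=\frac{3-4u}{16(1-u)},\qquad 4\sin^2\frac{q_0}{2}=\frac u\beta . \tag{11}$$
The wave number $q_0(u)$ increases from $0$ to $\pi$. Fix $0<\eta<\frac12$, and let $I$ be the interval of detunings on which $\eta\pi\le q_0\le(1-\eta)\pi$.

We place two unshifted hosts in each cell, at $r_1=0$ and $r_2=(\frac12,\frac12,0)$, and use the variables
$$P,Q=(p_1\pm e^{-iq\cdot r_2}p_2)/\sqrt2 .$$
On the hosts, $Up=\sqrt2P$. We now specify a target matrix for them. It must be defined on the whole zone in order to exclude unwanted waves.

Let $\chi(r)\in[0,1]$ be smooth, equal to 1 for $r\le q_2=(1-\eta/2)\pi$, and equal to 0 near $\pi$ and beyond. Put
$$\sigma_1=2ie^{iq_z/2}\sin\frac{|q|}2\;\frac q{|q|},\qquad \sigma_2=i(\sin q_x,\sin q_y,\sin q_z)-\Big(3-\sum_k\cos q_k\Big)e_z,$$
and, with $\chi=\chi(|q|)$,
$$\sigma=\chi\sigma_1+(1-\chi)\sigma_2,\qquad \Lambda=4\chi\sin^2\frac{|q|}2+4(1-\chi)\sum_k\sin^2\frac{q_k}2 .$$

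The vector $\sigma$ vanishes only at $q=0$. This holds for $\sigma_2$, and both $\mathrm{Im}(q\cdot\sigma_1)$ and $\mathrm{Im}(q\cdot\sigma_2)$ are positive for $0<|q|<\pi$. Since $\sin(x/2)/x$ decreases on $(0,\pi]$, we also have
$$\Lambda\ge4\sin^2\big(\tfrac12\min\{|q|,\pi\}\big). \tag{12}$$

Let $\Pi=\sigma\sigma^\dagger/|\sigma|^2$ and $D=\sqrt\Lambda\,|\sigma|^{-1}(1-\Pi)[\sigma\times](1-\Pi)$. With $q_\parallel=(q_x,q_y)$, the target acting on $(P,Q)$ is
$$M_*=u+\chi(|q_\parallel|)\begin{pmatrix}2\Pi-1&D/4\\D^\dagger/4&-\Lambda(1-\Pi)/4\end{pmatrix}+\big[1-\chi(|q_\parallel|)\big]\begin{pmatrix}2\Pi-1&0\\0&2\Pi-1\end{pmatrix}. \tag{13}$$

This matrix commutes with $\Pi\oplus\Pi$ and is positive on its range. On the complement, the first matrix plus $u$ has the negative $P$ block $u-1$. Its Schur complement is
$$u-\frac\Lambda4+\frac{D^\dagger D}{16(1-u)}\le u-\beta\Lambda ,$$
with equality for $|q|\le q_2$. The second matrix plus $u$ is negative on the same subspace. By (12), $M_*$ is therefore singular only on the sphere $|q|=q_0$. Its kernel there is two-dimensional and transverse, and its radial derivative is negative definite on that kernel.

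Near $q=0$, the only nonsmooth term in (13) is $2\Pi$ in the $P$ block. It equals $U^\dagger KU$ at $\kappa=0$. Hence
$$\mathcal J_*=M_*-M_{\rm host}\big|_{\kappa=0}$$
is smooth, independent of $u$, and periodic in the variables $p_1,p_2$. It is Hermitian, obeys $\mathcal J_*(-q)=\mathcal J_*(q)^*$, and is invariant under rotation by $\pi$ about $z$. On the $q_z$ axis, $\sigma=(e^{iq_z}-1)e_z$ and $\Lambda=|\sigma|^2$, so $\mathcal J_*$ is analytic there.

Truncate the Fourier series of $\mathcal J_*$ at a large vertical range and a much larger horizontal range, and average over the rotation. This gives a real symmetric coupling $\mathcal J$ of finite range. It is as close to $\mathcal J_*$ as we wish, both in $C^2$ on the zone and uniformly in a fixed strip $|\mathrm{Im}\,q_z|\le2\gamma$ around the axis.

Realize $\mathcal J/2$ by the Lemma at $\kappa=0$, and add the rotated copy of every chain. **This is our crystal.** Its positions and shifts, in the units above, do not depend on $\kappa$. Below, $o(1)$ denotes an error that can be made uniformly small by choosing in turn $\mathcal J$, the offsets, $\ell$, and finally $\kappa$.

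For $|q|\le q_2$, the longitudinal and transverse permittivities of the target are
$$\varepsilon=-\frac{1+u}{1-u},\qquad \varepsilon_T=\varepsilon+\frac{\Lambda}{8(1-u)^2(u-\beta\Lambda)} . \tag{14}$$
The last term is a collective magnetic resonance. With the usual definition $1-1/\mu=\kappa^2(\varepsilon_T-\varepsilon)/q^2$ of a spatially dispersive permeability [11], transverse waves obey $q^2=\kappa^2\varepsilon\mu$. Thus $\varepsilon$ and $\mu$ are both negative for the propagating wave. For small $\kappa$ its wave number approaches $q_0$, which corresponds to the index
$$\boxed{\,n(u)=-\frac{q_0}{\kappa}=-\frac{\lambda}{\pi a}\arcsin\sqrt{\frac{4u(1-u)}{3-4u}}\,}. \tag{15}$$

## 3. Results and discussion

**Theorem.** For every $0<\eta<\frac12$ there are a unit cell of $\nu$ atoms and constants $\kappa_0,c_0>0$, all depending only on $\eta$, such that Eq. (1) has the following properties for every $u\in I$ and $0<\kappa<\kappa_0$.

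**(a)** In each direction there are exactly two Bloch waves with real wave vector in the Brillouin zone, counted with multiplicity. Their wave numbers equal $|n|\kappa$ within relative error $\eta$, and their energy flux makes an angle below $\eta$ with $-q$. The tensor $\hat\varepsilon(0)$ is within $\eta$ of $\varepsilon<0$.

**(b)** Let a plane wave of any polarization strike the $(001)$ face at an angle $\theta\le\pi/2-\eta$. The refracted rays obey $\sin\theta=n\sin\theta_t$ within relative error $\eta$. The reflected and transmitted powers satisfy $R+T=1$ and $T\ge c_0/|n|$.

**(c)** For any chosen $u$ and $\kappa$, a coating of two periodic atomic layers gives $T>1-\eta$ for all these angles and polarizations simultaneously.

The tolerance $\eta$ does not enter the absorption. The wave vectors in (a) are exactly real throughout the band.

### 3.1 The lossless left-handed band

By (14), we can fix $0<q_1<\eta\pi/2$ so that the target has invertible $\bar M$ and $\hat\varepsilon\le-\frac12$ for $|q|\le q_1$. By the Lemma, the crystal also has invertible $\bar M$ there, and its $\hat\varepsilon$ differs by $o(1)$. Then $q^2-qq^T-\kappa^2\hat\varepsilon$ is positive definite, so (3) has no nonzero solution. This region contains the light sphere, and the ordinary forward wave is therefore absent.

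For $|q|\ge q_1$, $K$ differs from its static value by $O(\kappa^2)$. Eliminating the chains gives a Hermitian matrix $M_*+o(1)$. The error is small in $C^2$, by Cauchy's estimates applied to (7). This matrix is invertible outside a thin shell around $|q|=q_0$.

Near a point of the sphere, take the further Schur complement $h(q)$ onto the kernel of $M_*$ at that point. For the target, this $2\times2$ matrix vanishes on the sphere and has negative radial derivative. For the crystal it follows that
$$h(q)=(q^2-q_0^2)W(q)+o(1)\quad\text{in }C^2,\qquad W<0. \tag{16}$$
Finitely many such neighborhoods cover all spheres with $u\in I$.

Along each ray, both eigenvalues of the Hermitian matrix $h$ decrease strictly and change sign. Each therefore has exactly one real zero, at $|q|=q_0+o(1)$. For a unit null vector $\psi$, Eq. (4) gives
$$S=\frac\kappa4\,\psi^\dagger(\nabla h)\psi=\frac\kappa2\big[(\psi^\dagger W\psi)\,q+o(1)\big]. \tag{17}$$
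Since $W<0$, this proves (a).

### 3.2 Refraction at the surface

The half-crystal consists of the hosts with $z\ge0$ and the chains joining them. We assign each chain to the layer of its lower host, so the half-crystal is exactly the set of layers $j\ge0$. The incident wave vector is $k=\kappa(\xi,\cos\theta)$, with $|\xi|=\sin\theta$. By (16) and (17), exactly two waves with $q_\parallel=\kappa\xi$ carry energy inward, and both have $q_z=-q_0+o(1)$.

**Snell's law.** Use (16) at $(0,0,-q_0)$. Rotation by $\pi$ about $z$ acts as $-1$ on the kernel there, so $h$ and $W$ are even in $q_\parallel$. The $C^2$ estimate then improves the error in the tangential part of (17) to $o(1)|q_\parallel|$. Consequently
$$\big|S_\parallel/S_z-\xi/n\big|\le o(1)\,|\xi/n| .$$
As $|n|$ is large, this is Snell's law with relative error $o(1)$.

**Boundary problem.** It remains to show that these waves are excited. Let $p_j$ now denote all dipoles of layer $j$. The coupling between layers is the Fourier integral of $M$ over $q_z$, passing below the pole $k_z$ and above the pole $-k_z$. Move the contour to $\mathrm{Im}\,q_z=\gamma$, and call the resulting coefficients $M_j^+$. The residue at $k_z$ is a forward vacuum wave, which must cancel the incident one. Equation (1) takes the Ewald–Oseen form [16]
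$$\sum_{j'\ge0}M^+_{j-j'}\,p_{j'}=0\qquad(j\ge0), \tag{18}$$
$$E_{\rm in}+\frac{i\kappa}{2\cos\theta}\Big(1-\frac{kk^T}{\kappa^2}\Big)\sum_{j\ge0}e^{-ik_zj}\,U(k)p_j=0. \tag{19}$$
Sums over undamped waves are Abel sums, so that no light enters from $z=+\infty$.

We write $p_j$ as the sum of three parts:

1. The two backward waves, with amplitude $c_b\in\mathbb C^2$.
2. The two slowly decaying solutions of (3), with $q_z/\kappa$ near $i\sqrt{\xi^2-\varepsilon}$, labeled by their tangential field $E_0\in\mathbb C^2$ at $z=0$.
3. A remainder $\rho$ in the space $\mathcal H$ of sequences with $\sum_je^{2\gamma j}|\rho_j|^2<\infty$.

Each pair of waves is given by a contour integral around the corresponding pair of roots. It therefore varies continuously with all parameters, even when the roots coincide.

For a Bloch wave, the left side of (18) equals minus the sum over the missing layers $j'<0$, which lies in $\mathcal H$. Thus (18) is an equation in $\mathcal H$. Its operator is norm-continuous in the Bloch waves and in the values of $M$ on the lines $\mathrm{Im}\,q_z=\gamma$ and $2\gamma$.

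**The target at $\kappa=0$.** The normal components of $P$ and $Q$ are multiplied by the nonzero constants $1+u$ and $u$. After replacing $Q$ by $e_z\times Q$, each tangential component of (18), with sources $F,F'\in\mathcal H$, reads
$$-(1-u)P_j+\tfrac14(Q_{j+1}-Q_j)=F_j,$$
$$\tfrac14(P_{j-1}-P_j)+\tfrac14(Q_{j+1}-2Q_j+Q_{j-1})+uQ_j=F'_j,$$
where $P_{-1}=Q_{-1}=0$. Eliminating $P$ gives
$$\beta(Q_{j+1}-2Q_j+Q_{j-1})+uQ_j=F'_j-\frac{F_j-F_{j-1}}{4(1-u)}\qquad(j\ge1), \tag{20}$$
$$\beta(Q_1-Q_0)+(u-\tfrac14)Q_0=F'_0-\frac{F_0}{4(1-u)} . \tag{21}$$

The characteristic roots of (20) are $e^{\pm iq_0}$. It has a unique solution in $\mathcal H$, given by the bounded operator with kernel $\sin[q_0(j'-j)]/(\beta\sin q_0)$ for $j'>j$. Adding $c_be^{-iq_0j}$ changes the left side of (21) by $c_b[\beta(1-e^{iq_0})-\frac14]$. The bracket has nonzero imaginary part, so $(c_b,\rho)$ is determined uniquely and boundedly by the sources.

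At $\kappa=0$ the slowly decaying wave is uniform, with $Q=0$ and tangential polarization $P=-\sqrt2E_0/(1-u)$. Its missing neighbor supplies the source $F'_0=P/4$. Hence
$$c_b=-\frac{\sqrt2\,E_0}{(1-u)\big[4\beta(1-e^{iq_0})-1\big]} . \tag{22}$$

**The actual crystal.** Eliminating the variables $b$ in the half-crystal gives the restriction of $\mathcal J$ to $j\ge0$. This is because intersite terms were built from pairs of chains with no net on-site part, and on-site terms from horizontal chains. The Lemma and the continuity noted above then show that (18) remains uniquely solvable for $(c_b,\rho)$. The map $E_0\mapsto c_b$ differs from (22) by $o(1)$ and is uniformly invertible.

Now fix the crystal and let $\kappa\to0$ in (19). The backward waves and the remainder contribute $O(\kappa)$. The slowly decaying waves give a Riemann sum, which tends to the Ewald–Oseen integral of a uniform half-space with permittivity $\hat\varepsilon(0)$. So $E_0$ tends to the Fresnel transmitted field of that half-space, which is an invertible function of $E_{\rm in}$.

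For small $\kappa$, the system (18), (19) therefore has a unique solution of the stated form, with $|c_b|\ge c|E_{\rm in}|$. Every atom is lossless, so $R+T=1$. Waves with different real $q_z$ have no cross term in the flux, because such a term would depend on $j$. Equation (17) now gives $T\ge c\kappa\ge c_0/|n|$, which proves (b). This is the same order as the Fresnel transmission $4/|n|$ of an ordinary high-index dielectric.

### 3.3 Removing the reflection

We use a matrix version of the double-stub tuner of microwave engineering. Nonlocal coatings for matching at all angles were proposed in Ref. [17].

Let $Y_v=\cos\theta+\xi\xi^T/\cos\theta$ be the vacuum admittance, and put $V=Y_v^{1/2}E_\parallel$ in the zeroth diffraction order. Let $Y=Y'+iY''$, with Hermitian $Y'$ and $Y''$, be the normalized admittance of the crystal seen from $z=-\kappa^{-1/2}$. It is continuous in $\xi$.

As $\kappa\to0$, $Y$ tends to the admittance of a totally reflecting half-space. For the scalar permittivity $\varepsilon$, its s and p values are
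$$i\sqrt{\xi^2-\varepsilon}\,/\cos\theta,\qquad i|\varepsilon|\cos\theta\big/\sqrt{\xi^2-\varepsilon}.$$
Together with (b), this gives
$$Y''\ge c,\qquad Y'\ge c\kappa,\qquad Y'\to0. \tag{23}$$

We also have $Y(-\xi)=Y(\xi)^T$. For two solutions at $\pm\xi$, the Lorentz reciprocity flux is independent of depth. Deep in the crystal it approaches a sum of terms proportional to $e^{i(q_z+q_z')j}$, with $q_z+q'_z\approx-2q_0\notin2\pi\mathbb Z$. Averaging over $j$ shows that it is zero, which is the stated relation.

Place sheet 1 at $z=-\kappa^{-1/2}$ and sheet 2 a quarter wavelength in front of it. Give them shunt admittances $iX_1$ and $iX_2$, with $X_1,X_2$ Hermitian. With $\phi=\frac\pi2\cos\theta$, their fields obey
$$\begin{pmatrix}Y+iX_1+i\cot\phi&-i\csc\phi\\-i\csc\phi&1+iX_2+i\cot\phi\end{pmatrix}\begin{pmatrix}V_1\\V_2\end{pmatrix}=\begin{pmatrix}0\\2V_{\rm in}\end{pmatrix}. \tag{24}$$
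Choose
$$Z=\big(Y'^{-1}\csc^2\phi-1\big)^{1/2},\qquad X_1=Y'Z-Y''-\cot\phi,\qquad X_2=Z-\cot\phi .$$
Eliminating $V_1$ gives $[(1+iZ)+(1-iZ)]V_2=2V_{\rm in}$. Thus $V_2=V_{\rm in}$, and the reflection vanishes. The Hermitian part of the matrix in (24) is $\mathrm{diag}(Y',1)$, so its inverse is $O(1/\kappa)$.

By (23), $X_1$ is negative definite and $X_2$ is positive definite for small $\kappa$. Take each sheet to be a square lattice of hosts. Apart from zeroth-order radiation, its Bloch matrix should have the tangential block
$$-\kappa\,\big(Y_v^{1/2}X_jY_v^{1/2}\big)^{-1},$$
and we assign the value $\kappa^{-2}$ to the normal component. The normal dipoles then perturb (24) by $O(\kappa^3)$. Evanescent orders perturb it by $e^{-1/\sqrt\kappa}$ times a power of $\kappa$. The exact equations are therefore invertible, with $R<\eta/2$ for small $\kappa$.

Now fix $\kappa$. The required sheet matrices are continuous and Hermitian on the disk of incident wave vectors, and are complex conjugated under $\xi\to-\xi$. By the Weierstrass theorem, real symmetric couplings of finite range produce them with any uniform accuracy. The Lemma for layers realizes these couplings with chains. Since the equations are invertible on a compact set of angles, sufficiently fine chains give $R<\eta$. All remaining power enters the backward waves, which proves (c). ∎

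### 3.4 Dependence on density

The crystal has density $N=\nu/a^3$. At the end of the band,
$$|n|=(1-\eta)\frac{\lambda}{2a}=\frac{1-\eta}{2\nu^{1/3}}\,(N\lambda^3)^{1/3}. \tag{25}$$
Because $\nu$ does not depend on $\lambda/a$, every sufficiently large negative index is attained.

The exponent cannot be improved. Suppose a crystal has, in every direction, a wave of wave number at least $2\pi|n|/\lambda$ in its first Brillouin zone. The zone is convex, so it contains a ball of that radius. Its volume is at most $(2\pi)^3N$, and therefore
$$|n|\le(3/4\pi)^{1/3}(N\lambda^3)^{1/3}. \tag{26}$$
An isotropic negative index thus follows the same density law as the positive index of Ref. [8].

The theorem concerns Eq. (1). It assumes a weak probe and fixed atoms, with no nonradiative loss or disorder. Applying that equation requires the chain spacing to exceed the atomic size and the shifts to be small compared with $\omega_0$. We have not estimated $\nu$ or $\kappa_0$, and our error bound decreases only as $m^{-1/4}$. We therefore claim neither an optimal prefactor in (25) nor a numerical index at the particular density used in Ref. [6].

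## 4. Conclusion

A crystal of four-level atoms with only electric-dipole transitions can be left-handed, with exactly zero absorption, over a continuous band. Its index (15) is isotropic to any prescribed accuracy, is unbounded, and grows at the optimal rate $(N\lambda^3)^{1/3}$. No other wave propagates in the band. Both s and p polarizations refract negatively, and at a chosen frequency a two-layer coating admits almost all of the incident light. Finding a small unit cell with these properties, and determining its tolerance to disorder, remain open.
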